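\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The symmetry of the Green function and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pluricomplex Green function of a pseudoconvex balanced domain is symmetric if and only if the domain is convex. No boundedness and no regularity of the boundary are assumed. The equivalence was established for complex ellipsoids in \cite{Zwo 1997}.
\end{abstract}

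\maketitle

\section{Introduction and main results}

This paper belongs to a line of work on the symmetry of the pluricomplex Green function (\cite{Bed-Dem 1988}, \cite{Ceg 1995}, \cite{Zwo 1997}, \cite{TTZ}).

For a domain $D\subset\CC^n$ the {\it Green function with pole at $w\in D$} (see \cite{Kli 1985}, \cite{Dem 1987}) is
\begin{equation}
g_D(w,z):=\sup u(z),\quad z\in D,
\end{equation}
where $u$ runs over the negative plurisubharmonic functions on $D$ such that $u-\log\|\cdot-w\|$ is bounded from above near $w$. Throughout, the constant $-\infty$ counts as plurisubharmonic. We call $g_D$ {\it symmetric} if $g_D(w,z)=g_D(z,w)$ for all $w,z\in D$.

The Green function of a plane domain is symmetric. By the Lempert theorem (\cite{Lem 1981}, \cite{Lem 1982}) so is the Green function of a convex domain. On the other hand, E.~Bedford and J.-P.~Demailly found a strongly pseudoconvex domain for which the symmetry fails (\cite{Bed-Dem 1988}). This raises the problem of describing the domains for which it holds.

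The natural class for comparing symmetry with convexity is that of {\it balanced} domains, i.e. those for which $\lambda z\in D$ whenever $z\in D$ and $|\lambda|\leq 1$. W.~Zwonek proved in \cite{Zwo 1997} that a complex ellipsoid $\{\sum|z_j|^{2p_j}<1\}$ has a symmetric Green function exactly when it is convex. Later P.~J.~Thomas, N.~V.~Trao and W.~Zwonek showed that the symmetry fails for another non-convex balanced domain, the spectral ball (\cite{TTZ}). To the best of our knowledge it has remained open whether symmetry forces convexity for pseudoconvex balanced domains in general, and even for complete Reinhardt ones. Our main result settles this problem.

\begin{thm}\label{thm:main}
Let $D\subset\CC^n$ be a pseudoconvex balanced domain. Then $g_D$ is symmetric if and only if $D$ is convex.
\end{thm}

What we prove is a little more precise: if $D$ is not convex, then $g_D(z,0)<g_D(0,z)$ for some $z\in D$.

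Theorem~\ref{thm:main} is a converse of the Lempert theorem. It has long been known that a pseudoconvex balanced domain is convex once its Carath\'eodory and Kobayashi metrics agree at the origin (see \cite{Bar 1983}). That argument has no counterpart here, because the Green function with pole at the origin agrees with the Lempert function on {\it every} pseudoconvex balanced domain. Convexity has to be detected at other poles, for which no formula is available.

The infinitesimal form of $g_D$ is the Azukawa pseudometric $A_D$. In dimension one it is given by the logarithmic capacity, and the Suita conjecture, proved by Z.~B\l ocki in \cite{Blo 2013}, says that its curvature is at most $-4$. The higher dimensional version of the conjecture involving the volume of the Azukawa indicatrix holds on all pseudoconvex domains (\cite{Blo-Zwo 2015}). We show that the version involving curvature does not. The definitions are recalled in Section~\ref{sec:prel}.

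\begin{thm}\label{thm:curv}
Let $D\subset\CC^n$ be a pseudoconvex balanced domain. Then the holomorphic curvature of $A_D$ is at most $-4$ if and only if $D$ is convex. The same is true for the Kobayashi--Royden pseudometric $\kappa_D$.
\end{thm}

The obstruction behind Theorem~\ref{thm:main} also works in domains which are not invariant under any rotation. There it can be read off from a single boundary point.

\begin{thm}\label{thm:local}
Let $B\subset\CC^k$ be a bounded pseudoconvex balanced domain with the Minkowski function $h$, and let $m>0$. Let $\Omega\subset\CC\times\CC^k$ be a bounded domain which near the origin is given by
$$
\re w>h(z)^m+R(w,z),\quad\text{where } R(w,z)=o(|w|+\|z\|^m).
$$
If $g_\Omega$ is symmetric, then $B$ is convex.
\end{thm}

We do not describe all domains with a symmetric Green function, and that problem remains open. Outside the balanced class the answer cannot be convexity, even up to a biholomorphism (see Remark~\ref{rem:sharp}).

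All three theorems are derived from the following property of linear discs. Such a disc is always extremal at its centre. In a non-convex domain some of them cease to be extremal near the boundary.

\begin{thm}\label{thm:disc}
Let $D\subset\CC^n$ be a non-convex pseudoconvex balanced domain with the Minkowski function $h$. Then there are $\xi\in\CC^n$ with $h(\xi)=1$ and $s_0\in(0,1)$ such that
$$
\kappa_D(s\xi;\xi)<\frac{1}{1-s^2},\quad s_0<s<1.
$$
\end{thm}

The proof is a second variation argument. For smooth non-convex domains the second variation of extremal discs was studied by M.-Y.~Pang (\cite{Pan 1993}). In our situation $h$ is only upper semicontinuous, so we use a quadratic polynomial touching it from above and write down the competing discs explicitly.

\section{Definitions, auxiliary facts and proof of Theorem~\ref{thm:disc}}\label{sec:prel}

We write $\DD$ for the unit disc, $\TT$ for the unit circle and $\sigma$ for the normalized length measure on $\TT$. Put $[a,b]:=|a-b|/|1-\bar ab|$, $a,b\in\DD$. For a domain $D\subset\CC^n$, $w,z\in D$ and $X\in\CC^n$ we define the {\it Lempert function}
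$$
\tilde k^*_D(w,z):=\inf\{[a,b]:f\in\OO(\DD,D),\ f(a)=w,\ f(b)=z\}
$$
and the {\it Carath\'eodory--Reiffen}, {\it Azukawa} and {\it Kobayashi--Royden pseudometrics}
\begin{align*}
\gamma_D(w;X)&:=\sup\Big\{\frac{|F'(w)X|}{1-|F(w)|^2}:F\in\OO(D,\DD)\Big\},\\
A_D(w;X)&:=\limsup_{0\neq\lambda\to0}\frac{\exp g_D(w,w+\lambda X)}{|\lambda|},\\
\kappa_D(w;X)&:=\inf\{|t|:f\in\OO(\DD,D),\ f(0)=w,\ tf'(0)=X\}.
\end{align*}
We say that a pseudometric $M$ on $D$ has {\it holomorphic curvature at most $-4$} if for each $f\in\OO(\DD,D)$ the function $u:=\log M(f;f')$ is either identically $-\infty$, or is subharmonic and satisfies $\Delta u\geq4e^{2u}$ in the sense of distributions.

We shall use the following standard facts, for which we refer to \cite{Jar-Pfl 2013}.

\begin{enumerate}
\item[(F1)] The function $g_D(w,\cdot)$ is plurisubharmonic, $g_\DD(a,b)=\log[a,b]$, and we have $g_G(F(w),F(z))\leq g_D(w,z)$ for $F\in\OO(D,G)$. In particular $g_D\leq\log\tilde k_D^*$.
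\item[(F2)] We have $\gamma_D\leq A_D\leq\kappa_D$. Holomorphic mappings do not increase these pseudometrics, and on $\DD$ each of them equals $|X|/(1-|w|^2)$.
\item[(F3)] (The Lempert theorem.) If $D$ is convex, then $g_D=\log\tilde k^*_D$ and $\gamma_D=A_D=\kappa_D$.
\item[(F4)] A balanced domain has the form $D=\{h<1\}$, where its {\it Minkowski function} $h:\CC^n\to[0,\infty)$ is upper semicontinuous and $h(\lambda z)=|\lambda|h(z)$. The domain is pseudoconvex if and only if $\log h$ is plurisubharmonic. In that case
$$
g_D(0,z)=\log h(z),\qquad A_D(0;X)=\kappa_D(0;X)=h(X).
$$
\end{enumerate}

We begin by locating a point at which the failure of convexity is visible at the second order. The first half of the proof is the familiar touching argument from the theory of convex sets (compare \cite{Hor 1994}, Section~2.1).

\begin{lemma}\label{lem:touch}
Let $h$ be the Minkowski function of a non-convex balanced domain in $\CC^n$. Then there are $\xi,\eta\in\CC^n$ and $0<\alpha<\beta$ such that $h(\xi)=1$ and
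\begin{equation}\label{eq:touch}
h(\xi+t\eta)\leq1+\alpha|t|^2-\beta\re(t^2)
\end{equation}
for all $t\in\CC$ close to $0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The function $h$ is not convex. So there are $x_0\in\CC^n$, $e\in\CC^n\setminus\{0\}$, a real affine function $a$ of one real variable, $s_*\in(-1,1)$ and $\delta>0$ such that
$$
h(x_0\pm e)<a(\pm1),\qquad h(x_0+s_*e)>a(s_*)+\delta.
$$
Write the points of $\CC^n$ as $x=x_0+se+y$, where $s$ is real and $y$ is orthogonal to $e$ for the real scalar product. By the upper semicontinuity there is $\rho>0$ with $h(x_0\pm e+y)<a(\pm1)$ for $\|y\|\leq\rho$. Choose $M>0$ so that $h(x)-a(s)<M\rho^2$ on the cylinder $K:=\{|s|\leq1,\ \|y\|\leq\rho\}$, and put
$$
q(x):=a(s)+\delta(1-s^2)+M\|y\|^2.
$$
The upper semicontinuous function $h-q$ is negative on $\partial K$ and positive at $x_0+s_*e$. Hence it attains its maximum over $K$ at an interior point $x_1$. Thus near $x_1$ we have
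$$
0\leq h\leq h(x_1)+q-q(x_1).
$$
If $h(x_1)$ were $0$, then $q$ would have a local minimum at $x_1$. This is impossible, as $q$ is strictly concave in the direction $e$. We may therefore put $\xi:=x_1/h(x_1)$. By homogeneity
\begin{equation}\label{eq:quad}
h(\xi+z)\leq1+\re l(z)+Q(z)\quad\text{for small }z,
\end{equation}
where $l$ is complex linear, $Q$ is a real quadratic form and $Q(e)<0$.

\emph{Step 2.} Now we remove the linear term. Put $c:=l(e)$ and $\eta:=e-c\xi$. For small $t\in\CC$ let $\tau:=t/(1-ct)$. Then
$$
\xi+t\eta=(1-ct)(\xi+\tau e),\qquad 1+c\tau=\frac1{1-ct}.
$$
So \eqref{eq:quad} gives
$$
h(\xi+t\eta)\leq|1-ct|\Big(\re\frac1{1-ct}+Q(\tau e)\Big)\leq1+Q(te)+O(|t|^3).
$$
Since $Q(e)<0$, there are $0<c_1<c_2$ such that for small $t$ the right-hand side does not exceed $1-c_1(\re t)^2+c_2(\operatorname{Im}t)^2$. This is \eqref{eq:touch} with $\alpha=(c_2-c_1)/2$ and $\beta=(c_2+c_1)/2$.
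\end{proof}

We shall substitute for $t$ in \eqref{eq:touch} a rational function with one pole in $\DD$. Because $D$ is balanced, this pole can be cancelled by a Blaschke factor without changing $h$ on the circle. A related cancellation of a pole against a zero is used, for a different purpose, in \cite{Nik-Zwo 2026}.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Take $\xi,\eta,\alpha,\beta$ from Lemma~\ref{lem:touch} and put $s_0:=\sqrt{\alpha/\beta}$. Fix $s\in(s_0,1)$ and a compact interval $I\subset(s_0,1)$ containing $s$ in its interior. For $r\in I$ define
$$
b_r(\zeta):=\frac{\zeta+r}{1+r\zeta},\qquad t_r(\zeta):=\frac{\zeta^2}{(\zeta+r)(1+r\zeta)}.
$$
On $\TT$ we have $|b_r|=1$ and $t_r(\zeta)=\zeta/|1+r\zeta|^2$. Hence
$$
u_r(\zeta):=\beta\re\big(t_r(\zeta)^2\big)-\alpha|t_r(\zeta)|^2=\frac{\beta\re(\zeta^2)-\alpha}{|1+r\zeta|^4},\quad\zeta\in\TT.
$$
This function is real analytic. So there is a function $G_r$, holomorphic near $\overline\DD$, with $\re G_r=u_r$ on $\TT$ and $G_r(0)$ real. As $u_r(\bar\zeta)=u_r(\zeta)$, we have
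$$
G_r(0)=\int_\TT u_r\,d\sigma,\qquad G_r'(0)=2\int_\TT u_r(\zeta)\re\zeta\,d\sigma(\zeta).
$$
Both numbers are real and depend continuously on $r$. On $\TT$ we have $|1+r\zeta|^2=1+r^2+2r\re\zeta$, and $(1-r^2)/|1+r\zeta|^2$ is the Poisson kernel at $-r$. It follows that
\begin{equation}\label{eq:gain}
(1+r^2)G_r(0)+rG_r'(0)=\int_\TT\frac{\beta\re(\zeta^2)-\alpha}{|1+r\zeta|^2}\,d\sigma(\zeta)=\frac{\beta r^2-\alpha}{1-r^2}.
\end{equation}
The last expression has a positive lower bound on $I$.

Let $\epsilon>0$ be small. By the intermediate value theorem we may choose $r=r(\epsilon)\in I$ such that
\begin{equation}\label{eq:choice}
re^{\epsilon^2G_r(0)}=s.
\end{equation}
Consider the mapping
$$
f(\zeta):=e^{\epsilon^2G_r(\zeta)}\,b_r(\zeta)\big(\xi+\epsilon t_r(\zeta)\eta\big)
=e^{\epsilon^2G_r(\zeta)}\Big(b_r(\zeta)\xi+\frac{\epsilon\zeta^2}{(1+r\zeta)^2}\eta\Big).
$$
It is holomorphic near $\overline\DD$, and
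$$
f(0)=s\xi,\qquad f'(0)=d\,\xi,\quad\text{where } d:=e^{\epsilon^2G_r(0)}\big(1-r^2+\epsilon^2rG_r'(0)\big).
$$

The functions $t_r$, $r\in I$, are uniformly bounded on $\TT$. So for small $\epsilon$ the inequality \eqref{eq:touch} applies and yields
$$
h\circ f\leq e^{\epsilon^2u_r}(1-\epsilon^2u_r)\leq1\quad\text{on }\TT.
$$
The function $\log h\circ f$ is subharmonic near $\overline\DD$, non-positive on $\TT$ and negative at $0$. By the maximum principle $f(\DD)\subset D$.

Finally, \eqref{eq:choice} and \eqref{eq:gain} give
\begin{align*}
d-(1-s^2)&=\epsilon^2\big((1-r^2)G_r(0)+rG_r'(0)+2r^2G_r(0)\big)+O(\epsilon^4)\\
&=\epsilon^2\,\frac{\beta r^2-\alpha}{1-r^2}+O(\epsilon^4),
\end{align*}
where the error term is uniform for $r\in I$. Thus $d>1-s^2$ for small $\epsilon$, and $\kappa_D(s\xi;\xi)\leq1/d<1/(1-s^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its consequences}

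The plan of comparing the two values of the Green function along a linear disc goes back to the case of ellipsoids (\cite{Zwo 1997}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Lempert function is symmetric, so for convex $D$ the assertion follows from (F3).

Let $D$ be non-convex, take $\xi$ and $s_0$ from Theorem~\ref{thm:disc}, and fix $s\in(s_0,1)$. By (F1) the function
$$
v(\lambda):=g_D(s\xi,\lambda\xi)-\log[s,\lambda],\quad\lambda\in\DD\setminus\{s\},
$$
is subharmonic and non-positive. Suppose that $v(0)=0$. Then $v\equiv0$ by the maximum principle, and therefore
$$
A_D(s\xi;\xi)=\lim_{\lambda\to0}\frac{[s,s+\lambda]}{|\lambda|}=\frac1{1-s^2}>\kappa_D(s\xi;\xi).
$$
This contradicts (F2). Hence $v(0)<0$, which in view of (F4) means that
\begin{equation}\label{eq:asym}
g_D(s\xi,0)<\log s=g_D(0,s\xi),\quad s_0<s<1.
\end{equation}
In particular $g_D$ is not symmetric.
\end{proof}

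\begin{corollary}\label{cor:equiv}
For a pseudoconvex balanced domain $D$ the following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is convex,
\item[(b)] $g_D=\log\tilde k_D^*$,
\item[(c)] $g_D(\cdot,z)$ is plurisubharmonic for every $z\in D$,
\item[(d)] $g_D(z,0)=g_D(0,z)$ for every $z\in D$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F3), (a) implies (b). If (b) holds, then $g_D$ is symmetric, and (c) follows from (F1).

The passage from (c) to symmetry is well known (compare \cite{Ceg 1995}). The function $g_D(\cdot,z)$ is negative, and $g_D(w,z)\leq\log\tilde k^*_D(w,z)\leq\log\|w-z\|+O(1)$ as $w\to z$. If it is plurisubharmonic, then $g_D(w,z)\leq g_D(z,w)$ by the definition of the latter. Exchanging $w$ and $z$ we get equality, and in particular (d).

Finally, (d) implies (a) by \eqref{eq:asym}.
\end{proof}

\begin{rem}
Let us give two examples. For $c>0$ the domain
$$
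D_c:=\{z\in\CC^2:|z_1|^4+|z_2|^4+c|z_1z_2|^2<1\}
$$
is contractible and strongly pseudoconvex, and its boundary is real analytic. It is convex exactly when $x^4+y^4+cx^2y^2$ is a convex function on $\mathbb R^2$, that is for $c\leq6$. So $g_{D_c}$ is symmetric if and only if $c\leq6$.

Next, let $E$ be a complex linear space of square matrices and let $\mu_E(X)$ be the largest spectral radius of $XY$, where $Y\in E$, $\|Y\|\leq1$. This structured singular value is continuous, and $\log\mu_E$ is plurisubharmonic because the logarithm of the spectral radius is. Therefore the Green function of $\{\mu_E<1\}$ is symmetric if and only if $\mu_E$ is a seminorm. For the space of scalar matrices we recover the non-symmetry proved in \cite{TTZ}.
\end{rem}

Theorem~\ref{thm:main} has a version for arbitrary weights. Let $m_1,\ldots,m_n$ be non-negative integers with $m:=\max m_j>0$, and put $\lambda\cdot z:=(\lambda^{m_1}z_1,\ldots,\lambda^{m_n}z_n)$. Denote by $V_k$ the span of the coordinate vectors with $m_j=k$.

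\begin{corollary}\label{cor:weights}
Let $D\subset\CC^n$ be a pseudoconvex domain such that $\lambda\cdot z\in D$ for $z\in D$, $|\lambda|\leq1$. If $g_D$ is symmetric, then $D_a:=\{v\in V_m:a+v\in D\}$ is convex for every $a\in D\cap V_0$.

In particular, if a pseudoconvex Hartogs domain with balanced fibres has a symmetric Green function, then all its fibres are convex.
\end{corollary}

\begin{proof}
The set $D_a$ is a pseudoconvex balanced domain in $V_m$. Let $h_a$ be its Minkowski function. The pseudoconvex domain $\{(z,\lambda)\in D\times\CC:\lambda\cdot z\in D\}$ has the form $\{|\lambda|H(z)<1\}$. Hence $\log H$ is plurisubharmonic on $D$, and clearly it is negative. Moreover, $H(a+v)^m=h_a(v)$ for $v\in D_a$.

Let the ball with centre $a$ and radius $\rho$ lie in $D$. For $|\lambda|\geq1$ we have $\|\lambda\cdot z-a\|\leq|\lambda|^m\|z-a\|$, so $H(z)^m\leq\|z-a\|/\rho$ on this ball. Consequently $m\log H\leq g_D(a,\cdot)$.

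If $D_a$ is not convex, then by (F1) and \eqref{eq:asym} there is $v\in D_a$ with
$$
g_D(a+v,a)\leq g_{D_a}(v,0)<\log h_a(v)\leq g_D(a,a+v),
$$
so $g_D$ is not symmetric. The last statement is the case of weights $0$ and $1$.
\end{proof}

\begin{rem}\label{rem:sharp}
Neither assumption of Theorem~\ref{thm:main} can be dropped. Remove the set $\{z_1=0,\ \|z\|\geq1/2\}$ from the unit ball of $\CC^2$. What is left is a non-convex balanced domain. Negative plurisubharmonic functions extend across the removed set, so its Green function is that of the ball and is symmetric.

The symmetrized bidisc $\{(z_1+z_2,z_1z_2):z_1,z_2\in\DD\}$ satisfies the assumptions of Corollary~\ref{cor:weights} with weights $(1,2)$. Its Carath\'eodory distance equals its Lempert function, so its Green function is symmetric. Yet it is not biholomorphic to a convex domain (\cite{Agl-You 2004}, \cite{Cos 2004}).
\end{rem}

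\section{Proof of Theorem~\ref{thm:curv}}

For convex $D$ the assertion reduces, by (F3), to the classical curvature estimate for $\gamma_D$ (see \cite{Sui 1973}). We recall its proof in the form that we need.

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $D$ be convex and $f\in\OO(\DD,D)$. Then $\rho:=\gamma_D(f;f')$ is the supremum of the functions $\rho_\phi:=|\phi'|/(1-|\phi|^2)$, where $\phi=F\circ f$ and $F\in\OO(D,\DD)$. These functions are locally uniformly bounded and equicontinuous. So $\rho$ is continuous, and $\log\rho$ is subharmonic unless $\rho\equiv0$.

Assume that $\rho(\lambda_0)>c>0$. On a small disc about $\lambda_0$ the supremum may be restricted to those $\rho_\phi$ which exceed $c$ on the whole of that disc. For them $\Delta\log\rho_\phi=4\rho_\phi^2\geq4c^2$. Hence $\log\rho-c^2|\lambda|^2$ is subharmonic near $\lambda_0$. It follows that $\Delta\log\rho\geq4\rho^2$.

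Conversely, let $M$ be $A_D$ or $\kappa_D$ and assume that its holomorphic curvature is at most $-4$. Fix any $\xi$ with $h(\xi)=1$ and put
$$
u(\lambda):=\log M(\lambda\xi;\xi),\qquad u_0(\lambda):=-\log(1-|\lambda|^2),\quad\lambda\in\DD.
$$
By (F2) the function $u$ is radial and $u\leq u_0$. By (F4) we have $u(0)=0$. The Jensen formula and the inequality $\Delta u\geq4e^{2u}$ give
$$
u(r)\geq4\int_0^re^{2u(t)}\,t\log\frac rt\,dt,\quad0<r<1.
$$
For $u_0$ the same relation holds with equality. Put $v:=u_0-u\geq0$. We have $e^{2u_0}-e^{2u}\leq2e^{2u_0}v$ and $t\log(r/t)\leq1$. So for every $r_1<1$
$$
0\leq v(r)\leq\frac8{(1-r_1^2)^2}\int_0^rv(t)\,dt,\quad0\leq r\leq r_1.
$$
Here $v$ is bounded on $[0,r_1]$, since $u\geq0$. By the Gronwall inequality $v\equiv0$. Therefore
$$
\kappa_D(s\xi;\xi)\geq M(s\xi;\xi)=\frac1{1-s^2}
$$
for all $s\in(0,1)$ and all $\xi$ with $h(\xi)=1$. By Theorem~\ref{thm:disc} the domain $D$ is convex.
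\end{proof}

\section{One boundary point may destroy the symmetry}

Here we prove Theorem~\ref{thm:local}. The slices of $\Omega$ close to the origin are, after rescaling, almost equal to $B$. This gives an upper bound for one value of $g_\Omega$. The other value is estimated from below by an explicit function, which is extended to $\Omega$ by the usual localization with a peak function.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume that $B$ is not convex. By \eqref{eq:asym} there is $v\in B$ with
$$
g_B(v,0)<\log h(v).
$$
Choose $\epsilon\in(0,1/2)$ so small that the numbers
$$
\theta:=\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^{1/m},\qquad\theta':=\Big(\frac{1-\epsilon}{1+4\epsilon}\Big)^{1/m}
$$
satisfy
\begin{equation}\label{eq:theta}
g_B(v,0)<\log\big(\theta\theta'h(v)\big).
\end{equation}
As $B$ is bounded, $h$ is comparable with the norm. So there is a ball $U=\{\|x\|<\rho\}$, where $x=(w,z)$, in which the description of $\Omega$ is valid and $|R|\leq\epsilon(|w|+h(z)^m)$. For small $\delta>0$ put
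$$
p_\delta:=(\delta,0),\qquad q_\delta:=(\delta,\theta\delta^{1/m}v).
$$

\emph{Step 1.} If $h(z)<\theta\delta^{1/m}$ and $\delta$ is small, then $(\delta,z)\in U$ and
$$
h(z)^m+R(\delta,z)<(1+\epsilon)\theta^m\delta+\epsilon\delta=\delta.
$$
Thus $y\mapsto(\delta,\theta\delta^{1/m}y)$ maps $B$ into $\Omega$. By (F1)
\begin{equation}\label{eq:upper}
g_\Omega(q_\delta,p_\delta)\leq g_B(v,0).
\end{equation}

\emph{Step 2.} On $\Omega\cap U$ we have
\begin{equation}\label{eq:sector}
(1-\epsilon)h(z)^m<\re w+\epsilon|w|.
\end{equation}
In particular $h(z)^m<3|w|$ and $\re w>-|w|/2$ there. The latter inequality shows that the principal branch of $\sqrt w$ is holomorphic on $\Omega\cap U$, that $\re\sqrt w\geq|w|^{1/2}/2$, and that $|\delta+w|^2\geq\delta|w|$. We also have $|\delta+w|^2\geq4\delta\re w$. So \eqref{eq:sector} implies
$$
4\delta(1-\epsilon)h(z)^m<(1+4\epsilon)|\delta+w|^2.
$$
In other words, the plurisubharmonic function
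$$
u_\delta(w,z):=\log\big(\theta'h(z)\big)+\frac1m\log\frac{4\delta}{|\delta+w|^2}
$$
is negative on $\Omega\cap U$.

Fix a number $L$ greater than the diameter of $\Omega$. On $S:=\Omega\cap\{\rho/2\leq\|x\|<\rho\}$ the function $|w|$ is bounded away from $0$, because $h(z)^m<3|w|$. Hence there is $C>0$, independent of $\delta$, such that $-C\re\sqrt w<\log(\rho/(4L))$ on $S$. For $\delta<\rho/4$ define
$$
\psi_\delta(x):=
\begin{cases}
\max\big\{u_\delta(x)-C\re\sqrt w,\ \log(\|x-p_\delta\|/L)\big\},&x\in\Omega\cap U,\\
\log(\|x-p_\delta\|/L),&x\in\Omega\setminus U.
\end{cases}
$$
On $S$ the second entry of the maximum is the larger one. So $\psi_\delta$ is a negative plurisubharmonic function on $\Omega$. Since $h(z)=O(\|x-p_\delta\|)$, the difference $\psi_\delta-\log\|\cdot-p_\delta\|$ is bounded from above near $p_\delta$. Therefore
\begin{equation}\label{eq:lower}
g_\Omega(p_\delta,q_\delta)\geq\psi_\delta(q_\delta)\geq\log\big(\theta\theta'h(v)\big)-C\sqrt\delta.
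\end{equation}

Comparing \eqref{eq:theta}, \eqref{eq:upper} and \eqref{eq:lower} we see that $g_\Omega(q_\delta,p_\delta)<g_\Omega(p_\delta,q_\delta)$ for all sufficiently small $\delta$.
\end{proof}

\end{document}
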